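\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\rest}{\upharpoonright}

\title{Scales are not Fr\'{e}chet in the Hechler model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Figueroa-Sierra, Guzm\'{a}n, Hru\v{s}\'{a}k and Kwela showed that,
consistently, the Dow space of every $\mathfrak{b}$-scale is Fr\'{e}chet and
that, consistently, no such space is. We give a short, self-contained proof
of their theorem. Its second half, originally obtained from a special
iteration guided by a diamond sequence, turns out to hold in the Hechler
model. This also answers one of their questions.
\end{abstract}

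\maketitle

\section{Introduction}

Juh\'{a}sz asked whether \textsf{ZFC} provides a countable Fr\'{e}chet space of
uncountable $\pi$-weight. Dow \cite{Dow} found one by attaching a topology on
$\omega^{<\omega}$ to a $\mathfrak{b}$-scale $\mathcal{B}$ and then refining
it. Figueroa-Sierra, Guzm\'{a}n, Hru\v{s}\'{a}k and Kwela \cite{FGHK} named
the unrefined space $\mathbb{D}(\mathcal{B})$ the \emph{Dow space} of
$\mathcal{B}$, and called $\mathcal{B}$ \emph{Fr\'{e}chet} when this space is
already Fr\'{e}chet. Their main result is the following:

\begin{theorem}[Figueroa-Sierra, Guzm\'{a}n, Hru\v{s}\'{a}k, Kwela]
\label{main}
Each of these statements is consistent with \textsf{ZFC}:
\begin{enumerate}
\item All $\mathfrak{b}$-scales are Fr\'{e}chet.
\item There is no Fr\'{e}chet $\mathfrak{b}$-scale.
\end{enumerate}
\end{theorem}

They derive (1) from $\mathfrak{p}=\mathfrak{b}$. Most of their work goes into
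(2). There, a diamond sequence guesses initial segments of scales, and a
Laver-type forcing adds a dense set with no sequence converging to the root.
This relies on the sealing and preservation theorems of \cite{BH} and
\cite{HR}. A long analysis of names \cite[Proposition 37]{FGHK} is then needed
to show that the root stays in the closure of the generic set once the rest of
the scale is taken into account. We replace all of this by a direct proof of
the following:

\begin{theorem}\label{hechler}
There are no Fr\'{e}chet $\mathfrak{b}$-scales in the Hechler model.
\end{theorem}

The idea is to use a set that accumulates to the root for a trivial reason.
Each function in the scale forbids one successor of each node, so $n$
functions can never block a tree that branches $n+1$ ways. On the other hand,
given $\omega_1$ suitable members of the scale, a Cohen real produces such a
tree that is blocked by \emph{any} $n+1$ of them. We take one tree for each
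$n$ and cut off their lower parts along a dominating real. What remains
witnesses that the space is not Fr\'{e}chet.

The closest earlier argument is Miller's proof that all $\gamma$-sets are
countable in the Hechler model \cite{Miller}. We borrow its plan: find at an
intermediate stage a witness whose largeness is automatic, encode it as an
eventually narrow sequence, and apply the preservation theorem of Baumgartner
and Dordal \cite{BD}. We include a short proof of that theorem, so only
textbook facts are assumed. Our proof of (1) is a simplification of the one in
\cite{FGHK}, with a single pseudo-intersection in place of an auxiliary forcing
and Bell's theorem. Dow and Pecoraro \cite{DP} use $\mathfrak{p}=\mathfrak{b}$
in a similar way.

One point about the statement must be mentioned. The proof in \cite{FGHK} uses
that a $\mathfrak{b}$-scale is unbounded on the successors of each node,
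although the definition printed there speaks only of unboundedness on the
whole tree. We make this property part of the definition. Some such
reading is unavoidable, since with the printed wording both (1) and (2) are
refutable in \textsf{ZFC}.

Sections \ref{notation} to \ref{dow} contain the notation, the
preservation theorem and the definitions. Part (1) of Theorem \ref{main} is
proved in Section \ref{all} and part (2) in Section \ref{none}. Section
\ref{wording}, which is not needed for the proof, justifies the previous
paragraph. We close with some questions in Section \ref{questions}.

\section{Notation}\label{notation}

Let $T=\omega^{<\omega}$. For $s\in T$, the \emph{cone} of $s$ is
$\langle s\rangle=\{t\in T\mid s\subseteq t\}$, and we put
$\|s\|=|s|+\sum_{i<|s|}s(i)$. Only finitely many nodes have a given norm. The
sequence whose only term is $n$ is written $(n)$. ``Almost all'' means ``all
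but finitely many'', and the relations $\leq^*$, $<^*$ and $\subseteq^*$ allow
finitely many exceptions.

An infinite set \emph{converges} to a point if it is almost contained in each
neighborhood of that point. A space is \emph{Fr\'{e}chet} if whenever
$t\in\overline{A}\setminus A$, some countably infinite subset of $A$ converges
to $t$.

The cardinal $\mathfrak{b}$ is the least size of a $\leq^*$-unbounded subset
of $\omega^\omega$, and $\mathfrak{p}$ is the least size of a centered family
of infinite subsets of $\omega$ with no infinite pseudo-intersection. Recall
that $\mathfrak{b}$ is regular and that
$\omega_1\leq\mathfrak{p}\leq\mathfrak{b}\leq\mathfrak{c}$ (see \cite{Blass}).

\section{Preliminaries on Hechler forcing}\label{forcing}

The conditions of \emph{Hechler forcing} are the pairs
$(\sigma,g)\in\omega^{<\omega}\times\omega^\omega$. We have
$(\rho,h)\leq(\sigma,g)$ if $\sigma\subseteq\rho$, $g\leq h$ and
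$g(i)\leq\rho(i)$ for $|\sigma|\leq i<|\rho|$. The generic real dominates the
ground model, and its reduction modulo $2$ is a Cohen real.

The \emph{Hechler model} is the extension of any model of \textsf{CH} by the
finite support iteration of this forcing of length $\omega_2$. We write
$V_\xi=V[G_\xi]$ for the model after $\xi$ steps. We use the following
standard facts (see \cite{Blass} and \cite{Kunen}). The iteration is
\textsf{c.c.c.}, and \textsf{CH} holds in $V_\xi$ for $\xi<\omega_2$. No real
first appears at a stage of uncountable cofinality. Every $\omega_1$-sequence
of reals in $V_{\omega_2}$ belongs to some $V_\xi$ with $\xi<\omega_2$.

\begin{definition}
A sequence $\langle N_\alpha\mid\alpha<\omega_1\rangle$ of subsets of $T$ is
\emph{narrow} if the set $N_Y=\bigcap_{\alpha\in Y}N_\alpha$ is finite for
every uncountable $Y\subseteq\omega_1$.
\end{definition}

Equivalently, no infinite $X$ is almost contained in uncountably many
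$N_\alpha$, since the finite set $X\setminus N_\alpha$ would be the same for
uncountably many $\alpha$. So these are the \emph{eventually narrow} sequences
of \cite{BD}.

\begin{proposition}[Baumgartner, Dordal \cite{BD}]\label{preservation}
A sequence that is narrow in some $V_\xi$ is still narrow in $V_{\omega_2}$.
\end{proposition}

\begin{proof}
We show by induction on $\gamma\in[\xi,\omega_2]$ that the sequence
$\langle N_\alpha\mid\alpha<\omega_1\rangle$ is narrow in $V_\gamma$.

\emph{Successor step.} Work in $V_\gamma$ and suppose that Hechler forcing can
destroy narrowness. Then there are a name $\dot X$ for an infinite subset of
$T$, an uncountable $Y\subseteq\omega_1$ and, for each $\alpha\in Y$, a
condition forcing $\dot X\subseteq N_\alpha$. After shrinking $Y$, these
conditions have the form $(\sigma,g_\alpha)$ for a single $\sigma$. The set
$I=N_Y$ is finite.

We define $g\in\omega^\omega$ and uncountable sets
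$Y=Y_0\supseteq Y_1\supseteq\cdots$ with $N_{Y_n}=I$. Given $Y_n$, let
$Z_k=\{\alpha\in Y_n\mid g_\alpha(n)\leq k\}$. For large $k$ the set $Z_k$ is
uncountable, and so $N_{Z_k}$ is finite. The sets $N_{Z_k}$ decrease with $k$
and their intersection is $N_{Y_n}=I$. Hence there is $k$ such that $Z_k$ is
uncountable and $N_{Z_k}=I$. Put $g(n)=k$ and $Y_{n+1}=Z_k$.

Since $I$ is finite, there are $s\notin I$ and $(\rho,h)\leq(\sigma,g)$ forcing
$s\in\dot X$. Choose $\alpha\in Y_{|\rho|}$ with $s\notin N_\alpha$. We have
$g_\alpha(i)\leq g(i)\leq\rho(i)$ for $|\sigma|\leq i<|\rho|$. Thus
$(\rho,\max(h,g_\alpha))$ extends both $(\rho,h)$ and $(\sigma,g_\alpha)$, and
so forces $s\in\dot X\subseteq N_\alpha$. This is a contradiction.

\emph{Limit step.} Let $Y\in V_\gamma$ be an uncountable subset of $\omega_1$.
It suffices to find $\eta\in[\xi,\gamma)$ and an uncountable $Z\in V_\eta$ with
$N_Y\subseteq N_Z$. If $\gamma$ has uncountable cofinality, then $N_Y$ belongs
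to an earlier model, and we take $Z=\{\alpha\mid N_Y\subseteq N_\alpha\}$.
Otherwise, fix a name $\dot Y$ for $Y$. As supports are finite, $Y$ is the
increasing union of the sets
\[
\{\alpha\mid\exists p\in G_\eta\ (p\Vdash_\gamma\alpha\in\dot Y)\}\in V_\eta
\qquad(\xi\leq\eta<\gamma).
\]
Since $\gamma$ has countable cofinality, one of them is uncountable, and we
take it as $Z$.
\end{proof}

\section{Scales and their Dow spaces}\label{dow}

A function $f:T\to\omega$ is \emph{increasing} if
$f(t)<f(t^\frown k)<f(t^\frown(k+1))$ for all $t\in T$ and $k\in\omega$.

\begin{definition}\label{scale}
A \emph{$\mathfrak{b}$-scale} is a family
$\mathcal{B}=\{f_\alpha\mid\alpha<\mathfrak{b}\}$ of increasing functions from
$T$ to $\omega$ such that:
\begin{enumerate}
\item $f_\alpha\leq^*f_\beta$ whenever $\alpha<\beta$.
\item For each $t\in T$, the functions $k\mapsto f_\alpha(t^\frown k)$ form an
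unbounded family.
\end{enumerate}
\end{definition}

In \cite{FGHK} it is also required that, for each $n$, cofinally many members
satisfy $f(\emptyset)>n$. Our proofs do not need this.

\begin{lemma}\label{unbounded}
Let $\{f_\alpha\mid\alpha<\mathfrak{b}\}$ be a $\mathfrak{b}$-scale, $t\in T$,
$K\in[\omega]^\omega$ and $g\in\omega^\omega$. For every large enough
$\beta<\mathfrak{b}$ there are infinitely many $k\in K$ with
$g(k)<f_\beta(t^\frown k)$.
\end{lemma}

\begin{proof}
If there were no such $\beta$, then $n\mapsto g(\min(K\setminus n))$ would
bound all the increasing functions $n\mapsto f_\beta(t^\frown n)$. Once one
$\beta$ works, so does every larger one.
\end{proof}

For $f:T\to\omega$, consider the tree
\[
U(f)=\{s\in T\mid s(i)\neq f(s\rest i)\text{ for all }i<|s|\}.
\]
For a finite set $F$ of such functions, let $U(F)=\bigcap_{f\in F}U(f)$, with
$U(\emptyset)=T$.

\begin{definition}
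The \emph{Dow space} $\mathbb{D}(\mathcal{B})$ of a family
$\mathcal{B}\subseteq\omega^T$ is the set $T$ with the topology generated by
the cones, their complements and the trees $U(f)$ for $f\in\mathcal{B}$.
\end{definition}

The set $C(t,n)=\{t\}\cup\bigcup_{k\geq n}\langle t^\frown k\rangle$ is open.
If a cone or the complement of a cone contains $t$, then it includes some
$C(t,n)$. Therefore the sets $C(t,n)\cap U(F)$, where $n\in\omega$,
$F\in[\mathcal{B}]^{<\omega}$ and $t\in U(F)$, form a local base at $t$.

\section{Every $\mathfrak{b}$-scale may be Fr\'{e}chet}\label{all}

Since \textsf{CH} implies $\mathfrak{p}=\mathfrak{b}$, the next result gives
the first half of Theorem \ref{main}.

\begin{theorem}[\cite{FGHK}]\label{pb}
If $\mathfrak{p}=\mathfrak{b}$, then every $\mathfrak{b}$-scale is Fr\'{e}chet.
\end{theorem}

\begin{proof}
Let $\{f_\alpha\mid\alpha<\mathfrak{b}\}$ be a $\mathfrak{b}$-scale and
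$t\in\overline{A}\setminus A$. For $\delta\leq\mathfrak{b}$, let
$\mathcal{F}_\delta$ consist of the finite sets
$F\subseteq\{f_\alpha\mid\alpha<\delta\}$ with $t\in U(F)$. For
$F\in\mathcal{F}_{\mathfrak{b}}$ and $n\in\omega$, pick
$a(F,n)\in A\cap C(t,n)\cap U(F)$. By Lemma \ref{unbounded}, for each $F$, all
large enough $\delta<\mathfrak{b}$ satisfy
\begin{equation}\label{small}
\|a(F,n)\|<f_\delta(t^\frown n)\quad\text{for infinitely many }n.\tag{$*$}
\end{equation}
As $\mathfrak{b}$ is regular and uncountable, closing off in $\omega$ steps
gives $\delta<\mathfrak{b}$ such that \eqref{small} holds for every
$F\in\mathcal{F}_\delta$. Let $A'$ be the union of the finite sets
\[
A_k=\{s\in A\cap\langle t^\frown k\rangle\mid\|s\|<f_\delta(t^\frown k)\}.
\]
If $n$ is as in \eqref{small}, then $a(F,n)\in A_k$ for some $k\geq n$, because
$f_\delta$ is increasing. So $A'\cap U(F)$ is infinite for every
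$F\in\mathcal{F}_\delta$. These sets form a centered family of size less than
$\mathfrak{p}$. Let $X\subseteq A'$ be an infinite pseudo-intersection of it.

We check that $X$ converges to $t$. It is almost contained in each $C(t,n)$,
since the sets $A_k$ are finite. It remains to consider $U(f_\alpha)$ when
$\alpha\geq\delta$ and $t\in U(f_\alpha)$. Almost all $k$ satisfy
$k\neq f_\alpha(t)$ and $f_\delta(t^\frown k)\leq f_\alpha(t^\frown k)$. For
such $k$, if $s\in A_k$ and $|t|<i<|s|$, then
\[
s(i)<\|s\|<f_\alpha(t^\frown k)\leq f_\alpha(s\rest i).
\]
Hence $A_k\subseteq U(f_\alpha)$ for almost all $k$, and so
$X\subseteq^*U(f_\alpha)$.
\end{proof}

\section{No $\mathfrak{b}$-scale is Fr\'{e}chet in the Hechler model}
\label{none}

We first isolate the only property of $\mathfrak{b}$-scales that will be used.

\begin{definition}
A family $\mathcal{E}\subseteq\omega^T$ is \emph{separated} if for every finite
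$F\subseteq\mathcal{E}$ and every $t\in T$, the following set is infinite:
\[
K(F,t)=\{k\mid\text{the values }f(t^\frown k),\ f\in F,
\text{ are pairwise distinct}\}.
\]
\end{definition}

Any $<^*$-chain is separated, so the next lemma is needed only because
Definition \ref{scale} allows chains that are not strict.

\begin{lemma}\label{separated}
Every $\mathfrak{b}$-scale has an uncountable separated subfamily.
\end{lemma}

\begin{proof}
Take a maximal separated subfamily $\mathcal{E}$ and suppose it is countable.
There are only countably many pairs $(F,t)$ as above. By Lemma
\ref{unbounded}, there is a single $f_\beta$ such that, for each pair,
$f_\beta$ exceeds all members of $F$ at $t^\frown k$ for infinitely many
$k\in K(F,t)$. Then $f_\beta\notin\mathcal{E}$ and
$\mathcal{E}\cup\{f_\beta\}$ is separated, contrary to maximality.
\end{proof}

Let $c$ be a function that assigns to each nonempty $t\in T$ a set
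$c(t)\subseteq\omega$ of size $t(0)+1$. Define
\[
S_n=\{s\in\langle(n)\rangle\mid s(i)\in c(s\rest i)\text{ whenever }0<i<|s|\}.
\]
Thus $S_n$ is a tree rooted at $(n)$ in which each node has exactly $n+1$
immediate successors. Let $\mathbb{C}$ be the set of finite partial functions
of the same kind as $c$, ordered by reverse inclusion. It is countable and
atomless, so it is a version of Cohen forcing.

\begin{lemma}\label{cohen}
Let $\mathcal{E}\in V_\xi$ be separated and let $c$ be $\mathbb{C}$-generic
over $V_\xi$. Then $S_n\cap U(F)$ is finite for all $n\in\omega$ and
$F\in[\mathcal{E}]^{n+1}$.
\end{lemma}

\begin{proof}
Given $p\in\mathbb{C}$, choose $m\geq1$ greater than the length of every node
in its domain. Extend $p$, on nodes of length less than $m$, until it decides
the finite set $S_n\cap\omega^m$. For each $t$ in this set, extend it further
by letting $p(t)$ consist of $n+1$ elements of $K(F,t)$ and putting
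\[
p(t^\frown k)=\{f(t^\frown k)\mid f\in F\}\qquad\text{for }k\in p(t).
\]
These sets have size $n+1$, so the result is a condition. It forces that no
node of $S_n$ of length at least $m+2$ belongs to $U(F)$. The lemma follows by
genericity, as the levels of $S_n$ are finite.
\end{proof}

Together with Lemma \ref{separated}, the next result proves Theorem
\ref{hechler} and completes the proof of Theorem \ref{main}.

\begin{theorem}\label{general}
In the Hechler model, if $\mathcal{B}\subseteq\omega^T$ has an uncountable
separated subfamily, then $\mathbb{D}(\mathcal{B})$ is not Fr\'{e}chet.
\end{theorem}

\begin{proof}
Let $\langle e_\alpha\mid\alpha<\omega_1\rangle$ list a separated subfamily of
$\mathcal{B}$ without repetitions, and fix $\xi<\omega_2$ such that this
sequence is in $V_\xi$. In $V_{\xi+1}$, choose $c$ that is $\mathbb{C}$-generic
over $V_\xi$, and let $S_n$ be the corresponding trees. Still in $V_{\xi+1}$,
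use \textsf{CH} to choose an unbounded $<^*$-increasing sequence
$\langle h_\alpha\mid\alpha<\omega_1\rangle$ of increasing functions in
$\omega^\omega$. Put
\[
N_\alpha=\bigcup_{n\in\omega}\{s\in S_n\cap U(e_\alpha)\mid|s|>h_\alpha(n)\}.
\]

\begin{claim}
The sequence $\langle N_\alpha\mid\alpha<\omega_1\rangle$ is narrow in
$V_{\omega_2}$.
\end{claim}

By Proposition \ref{preservation}, it is enough to consider an uncountable
$Y\subseteq\omega_1$ in $V_{\xi+1}$. In that model
$\{h_\alpha\mid\alpha\in Y\}$ is unbounded, so
$\{h_\alpha(m)\mid\alpha\in Y\}$ is infinite for some $m$. As the $h_\alpha$
are increasing, $N_Y$ misses $S_n$ for every $n\geq m$. For $n<m$, the set
$N_Y\cap S_n$ is finite by Lemma \ref{cohen}. The claim follows.

\smallskip

Now work in $V_{\omega_2}$. Let $d\in\omega^\omega$ be dominating over
$V_{\xi+1}$, and define
\[
A=\bigcup_{n\in\omega}\{s\in S_n\mid|s|>d(n)\}.
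\]

\begin{claim}
$\emptyset\in\overline{A}\setminus A$ in $\mathbb{D}(\mathcal{B})$.
\end{claim}

Clearly $\emptyset\notin A$. Given a basic neighborhood
$C(\emptyset,m)\cap U(F)$, take $n$ larger than $m$, $|F|$ and every
$f(\emptyset)$ with $f\in F$. Then $(n)\in S_n\cap U(F)$. Each
$s\in S_n\cap U(F)$ has $n+1$ immediate successors in $S_n$, and at most $|F|$
of them lie outside $U(F)$. So $S_n\cap U(F)$ has arbitrarily long elements,
and hence meets $A$. Since $S_n\subseteq C(\emptyset,m)$, the claim is proved.

\smallskip

Finally, suppose that an infinite $X\subseteq A$ converges to $\emptyset$, and
let $\alpha<\omega_1$. Each $X\cap S_n$ is finite and $h_\alpha\leq^*d$, so
almost all $s\in X$ satisfy $|s|>h_\alpha(s(0))$. We also have
$X\subseteq^*U(e_\alpha)$. Therefore $X\subseteq^*N_\alpha$ for every
$\alpha<\omega_1$, which contradicts narrowness.
\end{proof}

\section{On the definition of a $\mathfrak{b}$-scale}\label{wording}

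Read literally, \cite[Definition 19]{FGHK} asks for a family of increasing
functions that is well-ordered by $\leq^*$ in type $\mathfrak{b}$, has no
$\leq^*$-bound in $\omega^T$ and, for each $n$, has cofinally many members with
$f(\emptyset)>n$. Call such a family a \emph{loose scale}. Increasing
functions on $\omega$ that form an unbounded family are unbounded on every
infinite set, and the proof of \cite[Theorem 28]{FGHK} applies this fact to the
successors of a node. That is clause (2) of Definition \ref{scale}. It holds
for dominating families, and for scales transferred from $\omega$ by an
enumeration of $T$. It does not hold for all loose scales, and both halves of
Theorem \ref{main} fail for them:

\begin{proposition}
In \textsf{ZFC}, some loose scale has a Fr\'{e}chet Dow space and some loose
scale does not.
\end{proposition}

\begin{proof}
Fix an unbounded $<^*$-increasing sequence
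$\langle h_\alpha\mid\alpha<\mathfrak{b}\rangle$ of strictly increasing
functions in $\omega^\omega$ such that $\{\alpha\mid h_\alpha(0)>n\}$ is
cofinal for each $n$.

For the first example, let $z(s)$ be the length of the shortest initial segment
of $s$ with a nonzero term, or $|s|$ if there is none. The functions
\[
f_\alpha(s)=\|s\|+\max\{\|s\|,h_\alpha(z(s))\}
\]
are increasing. If $\alpha<\beta$ and $f_\alpha(s)>f_\beta(s)$, then
$h_\alpha(z(s))$ exceeds both $h_\beta(z(s))$ and $\|s\|$, which happens for
only finitely many $s$. At the sequence of $n$ zeros, $f_\alpha$ takes the value
$n+h_\alpha(n)$. So we have a loose scale. On $C(t,1)$ the function $z$ is
bounded, so there each $f_\alpha(s)$ equals $2\|s\|$ for almost all $s$. Hence
the trees $U(f_\alpha)$ have only countably many traces on $C(t,1)$. The Dow
space is thus first countable, and in particular Fr\'{e}chet.

For the second example, let $\{P_\alpha\mid\alpha<\mathfrak{b}\}$ be a centered
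family with no infinite pseudo-intersection, listed with repetitions if
necessary. Fewer than $\mathfrak{b}$ functions tending to infinity have a
$<^*$-lower bound tending to infinity. So there is a $<^*$-decreasing sequence
$\langle v_\alpha\mid\alpha<\mathfrak{b}\rangle$ in $\omega^\omega$ with
$v_\alpha(n)\leq n$. Let $u_\alpha(n)$ be $2(n-v_\alpha(n))+1$ if
$n\in P_\alpha$, and $2(n-v_\alpha(n))+2$ otherwise. Define
$s_n\in\omega^{n+2}$ by $s_n(0)=n$ and $s_n(i)=3\|s_n\rest i\|^2+2i$ for
$1\leq i\leq n+1$. Put
\[
f_\alpha(s)=3\|s\|^2+
\begin{cases}
u_\alpha(n)&\text{if }\emptyset\neq s\subseteq s_n,\\
u_\alpha(\|s\|)&\text{if there is no such }n.
\end{cases}
\]
These functions form a $<^*$-chain, and they are increasing because
$3\|s\|^2<f_\alpha(s)<3(\|s\|+1)^2$. Replace $f_\alpha(s)$ by
$\max\{f_\alpha(s),h_\alpha(0)+\|s\|\}$, which is a finite change. Then add
$h_\alpha(\|s\|)$ at every $s\supsetneq(0)$. The result is a loose scale.
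For each $\alpha$ and almost all $n$, we have $s_n\in U(f_\alpha)$ exactly when
$u_\alpha(n)$ is odd, that is, when $n\in P_\alpha$. So $\emptyset$ is in the
closure of $\{s_n\mid n\in\omega\}$, but no infinite subset of this set
converges to it.
\end{proof}

If ``well-ordered by $\leq^*$'' is understood as ``well-ordered by $<^*$'', as
in \cite[Section 3]{FGHK}, then Theorem \ref{general} gives the second half of
Theorem \ref{main} with no unboundedness assumption at all.

\section{Open Questions}\label{questions}

The model of \cite[Theorem 32]{FGHK} is obtained from a model of \textsf{CH} by
one \textsf{c.c.c.} forcing of size $\mathfrak{c}$, followed by the finite
support iteration of Hechler forcing of length $\omega_2$. The first step
preserves \textsf{CH}, so Theorem \ref{hechler} applies, and that model has no
Fr\'{e}chet $\mathfrak{b}$-scale. This answers \cite[Problem 57]{FGHK} in the
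negative, contrary to the conjecture made there. A positive answer to the
following question therefore needs a different model.

\begin{problem}[\cite{FGHK}]
Can a Fr\'{e}chet $\mathfrak{b}$-scale coexist with one that is not
Fr\'{e}chet?
\end{problem}

Our trees come from Cohen reals, which suggests looking at a model without
them.

\begin{problem}
Does the Laver model contain a Fr\'{e}chet $\mathfrak{b}$-scale?
\end{problem}

\end{document}
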